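# Finite-time blow-up under a smooth magnetic field in a model for magneto-viscoelastic fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an incompressible magneto-viscoelastic fluid model whose only input is an external magnetic field. Garcke, Knopf, Mitra and Schlömerkemper proved its global strong well-posedness in two dimensions and left the three-dimensional case open. We show that it fails in three dimensions. A smooth field of fixed direction, supported in an arbitrarily small space-time ball, drives the fluid from rest to a singularity while the magnetization stays smooth. The singular flow comes from the recent blow-up theorem for the forced Navier–Stokes equations. Our contribution is a convex integration scheme, convergent in $C^\infty$, which removes the body force exactly, up to the singular time, using one scalar component of the field. Finally, for arbitrary deformation tensors, we show that a magnetic field can reproduce exactly the smooth motions generated by interior body forces.

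## 1. Introduction

A magnetic field changes the magnetization of a magneto-viscoelastic fluid and thereby sets the fluid in motion. To use the field as a control, one needs to know whether every admissible field produces a regular flow, and which flows can be produced. We address both questions for the model derived in [7].

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with $C^4$-boundary. Set $Q_T=\Omega\times(0,T)$ and $\Sigma_T=\partial\Omega\times(0,T)$. The unknowns are the velocity $v$, the pressure $p$, the deformation tensor $F$ and the magnetization $M$. Both $M$ and the external field $H$ take values in $\mathbb R^3$. The system is

$$
\begin{aligned}
\partial_tv+(v\cdot\nabla)v+\operatorname{div}(\nabla M\odot\nabla M-FF^T)+\nabla p&=\nu\Delta v+(\nabla H)^TM &&\text{in }Q_T, &&(1.1a)\\
\operatorname{div}v&=0&&\text{in }Q_T, &&(1.1b)\\
\partial_tF+(v\cdot\nabla)F-\nabla v\,F&=\kappa\Delta F&&\text{in }Q_T, &&(1.1c)\\
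\partial_tM+(v\cdot\nabla)M&=\Delta M-W'(M)+H&&\text{in }Q_T, &&(1.1d)\\
v=0,\quad F=0,\quad\partial_nM&=0&&\text{on }\Sigma_T, &&(1.1e)\\
(v,F,M)(\cdot,0)&=(v_0,F_0,M_0)&&\text{in }\Omega. &&(1.1f)
\end{aligned}
$$

Here $\nu,\kappa,\alpha>0$, $W(M)=(|M|^2-1)^2/(4\alpha^2)$ and $(\nabla M\odot\nabla M)_{ij}=\partial_iM\cdot\partial_jM$. For every unit vector $e\in\mathbb R^3$, the *rest state* $(v,F,M)=(0,0,e)$ is a solution with $H=0$.

For $d=2$, every field in $\mathbb H=L^2(0,T;W^{1,2}(\Omega))$ yields a unique global strong solution [8, Theorem 3.2]. The optimal control theory of [8] is built on this fact. Its authors leave the case $d=3$ open, and note that their theory would carry over if well-posedness and stability held there [8, Remark 6.5].

### 1.1. Contents and main results

- **Removal of a body force.** Suppose a flow with $F=0$ solves (1.1) up to a smooth, compactly supported body force. We remove this force exactly by changing the solution and the field near its support. The flow may have a point singularity, provided its derivatives grow polynomially there and the force vanishes there to infinite order. This is Theorem 3.1.

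- **Blow-up in three dimensions.** Let $d=3$, $x_*\in\Omega$ and $T>0$. There is a scalar $h\in C_c^\infty$, supported in any prescribed neighbourhood of $(x_*,T)$, such that the solution starting from rest with $H=he$ satisfies
$$\|v(t)\|_{L^\infty(\Omega)}\ge c\,(T-t)^{-(1+\delta)/2}\qquad\text{as }t\uparrow T,$$
for some $c,\delta>0$. The energy stays finite and $M$ stays smooth. Hence (1.1) is not globally well-posed in the strong sense, and the control-to-state operator of [8] is not defined on all of $\mathbb H$. The same singularity can be inserted into any smooth solution with $F=0$. This is our main result, Theorem 4.1.

- **Exact tracking.** For arbitrary $F_0$ and $M_0=e$, a smooth motion $(v,F)$ generated by a smooth interior body force is also generated, without error, by a magnetic field. This is Theorem 5.1.

### 1.2. Comments on the method and its scope

The blow-up theorem for the forced Navier–Stokes equations does not apply to (1.1) as it stands, because the model has no body force. If $M$ is constant, then $(\nabla H)^TM$ is a gradient. If it is not, then $H$ is determined by (1.1d), which contains the singular velocity. Modulo gradients, the magnetic force is the quadratic expression $-(\nabla M)^T(\partial_tM+(v\cdot\nabla)M)$.

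Small travelling waves in $M$ give this expression any desired mean value. An approximation of the force is not enough, however, since no stability of the singular flow is available. We need an exact solution, and the waves must be summable together with all their derivatives. We therefore superpose waves with rationally independent wave numbers until the error is smaller than any given power of the frequency. Then we iterate with increasing order of accuracy.

The result has three limitations.

- The singular solutions have $F=0$, which is the value of $F$ at rest under (1.1e). For $F_0\ne0$ we obtain only the failure of a priori estimates (Remark 4.2).
- As in [8, Sections 3–6], the field is not required to satisfy Maxwell's equations. Blow-up for $H=0$, or for finitely many coils, is not proved.
- The singularity mechanism is not ours. It enters through Theorem 2.3, on which only Section 4 depends.

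### 1.3. Bibliographical remarks

Weak solutions of (1.1) were constructed in [7], and their uniqueness was studied in [17]. For $F=0$ and $H=0$, the system is the liquid crystal model of Lin and Liu [14].

Blow-up for the three-dimensional Navier–Stokes equations with a smooth force is due to OpenAI [16]. Lei and Ren gave a simplified proof [12] and a version with Gevrey forcing [13]. Constantin, Ignatova and Vicol [4] showed, under structural hypotheses, that such a singularity cannot occur with an analytic force. Cao, Chi and Nie [3] inserted the singular solution into a given smooth flow, and we use their cut-off argument in Section 4.

According to [12, 13], Alpöge and Buckmaster have announced unforced blow-up, with a numerical certificate still to be released. In the whole space, this would give a singular solution of (1.1) with $H=0$ for special initial velocities. Our result is independent of that announcement, and it starts from rest in any bounded domain.

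Cancelling an error by the mean of a quadratic expression goes back to Nash [15] and, for fluids, to De Lellis and Székelyhidi [6]. Expansions with several phases are classical in geometric optics [11]. In control theory, oscillations generate missing force directions in the work of Agrachev and Sarychev [1]. Coron and Lissy [5] reduce the number of controls algebraically, and the recent preprints [9, 19] use oscillations to obtain scalar controls. I am not aware of an earlier result that removes a force exactly along a singular solution, or of a blow-up result for (1.1) with a smooth field.

## 2. Functional spaces and preliminaries

We write $z=(x,t)$. The symbol $\nabla$ acts in space, and $\partial^\gamma$ denotes a space-time derivative. The norm $\|\cdot\|_j$ is the supremum of all space-time derivatives of order at most $j$. We use the convention $((\nabla M)^TZ)_i=\partial_iM\cdot Z$.

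As in [8], a *strong solution on $[0,T]$* is a solution of (1.1) with $p\in L^2(0,T;W^{1,2})$ and

$$
\begin{aligned}
v,F&\in L^\infty(0,T;W^{1,2}_0)\cap L^2(0,T;W^{2,2})\cap W^{1,2}(0,T;L^2),\\
M&\in L^\infty(0,T;W^{2,2})\cap L^2(0,T;W^{3,2})\cap W^{1,2}(0,T;W^{1,2}).
\end{aligned}\tag{2.1}
$$

Pressures that differ by a function of time are identified. The following standard fact is proved in the Appendix.

**Lemma 2.1.** *For given initial data and $H\in\mathbb H$, there is at most one strong solution on $[0,T]$.*

We next eliminate the field from the momentum equation. With $D_t=\partial_t+v\cdot\nabla$, define

$$
\mathcal N(v,\pi,M)=D_tv-\nu\Delta v+\nabla\pi+(\nabla M)^TD_tM,\qquad
\mathcal H(v,M)=D_tM-\Delta M+W'(M).
$$

**Lemma 2.2.** *Equation (1.1d) says that $H=\mathcal H(v,M)$. If it holds, then (1.1a) with an additional force $f$ on its right-hand side is equivalent to*

$$\mathcal N(v,\pi,M)=\operatorname{div}(FF^T)+f,\qquad \pi=p+\tfrac12|\nabla M|^2+W(M)-H\cdot M .$$

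*Proof.* The product rule gives

$$\operatorname{div}(\nabla M\odot\nabla M)-(\nabla H)^TM=(\nabla M)^T(\Delta M+H)+\nabla\big(\tfrac12|\nabla M|^2-H\cdot M\big).\tag{2.2}$$

Now insert $\Delta M+H=D_tM+W'(M)$ and use $(\nabla M)^TW'(M)=\nabla(W(M))$. ∎

Fix a point $z_*=(x_*,T)$. Let $B_r$ be the open space-time ball of radius $r$ about $z_*$, and let $\rho(z)=\min\{1,|z-z_*|\}$. For a bounded open set $U\subset\mathbb R^{d+1}$, put $U^-=U\cap\{t<T\}$. A function $a\in C^\infty(U^-)$ is called

- *tempered* if for every $\gamma$ there is a $k$ such that $\rho^k\partial^\gamma a$ is bounded;
- *flat* if $\rho^{-k}\partial^\gamma a$ is bounded for all $k$ and $\gamma$.

The product of a tempered and a flat function is flat. A function in $C_c^\infty(\mathbb R^{d+1})$ whose derivatives all vanish at $z_*$ is flat. We will also use Seeley's extension theorem [18]. It shows that a function on $U^-$ with bounded derivatives of all orders, which vanishes outside a compact subset of $U$, extends to an element of $C_c^\infty(U)$.

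**Theorem 2.3 (OpenAI [16]; Lei–Ren [13]).** *There are $c,\delta>0$, a force $f_0\in C_c^\infty(\mathbb R^3\times(0,\infty))$, and smooth functions $u,P$ on $\mathbb R^3\times(-\infty,1)$ with bounded support in $\{t>0\}$, such that*

$$\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=f_0,\qquad\operatorname{div}u=0,$$

*and the following properties hold.*

1. *$u\in L^\infty(0,1;L^2)\cap L^2(0,1;W^{1,2})$, and $\|u(t)\|_{L^\infty}\ge c(1-t)^{-(1+\delta)/2}$ for $t$ close to $1$.*
2. *All derivatives of $f_0$ vanish at $(0,1)$.*
3. *$u$ is tempered with respect to the point $(0,1)$.*

*Comments on Theorem 2.3.* Properties 1 and 2 are stated in [13, Theorem 1.3]. Property 3 is not displayed in that theorem, and we quote it from the construction, where $u$ is a background flow plus corrections.

The background is smooth up to $t=1$ away from the origin, obeys scale-invariant derivative bounds, and equals an explicit solution outside the similarity region [13, Theorem 1.2]. The corrections are supported in the similarity region. Each of their derivatives costs at most a fixed power of the similarity scale [13, Sections 1.2 and 5–7]. In that region, this scale is bounded below by a power of the distance to $(0,1)$. Nothing else about the construction is used.

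## 3. Removal of a body force

**Theorem 3.1.** *Let $U\subset\mathbb R^{d+1}$ be bounded and open, let $e\in\mathbb R^3$ be a unit vector, and let $\varepsilon>0$. Let $v$ and $M$ be tempered on $U^-$, and let $\pi\in C^\infty(U^-)$. Assume that $f=\mathcal N(v,\pi,M)$ is flat and vanishes outside a compact set $K\subset U$.*

*Then there are $w,q,\theta\in C_c^\infty(U)$, all of whose derivatives vanish at $z_*$, such that*

$$\operatorname{div}w=0,\qquad\mathcal N(v+w,\pi+q,M+\theta e)=0\quad\text{in }U^-,\tag{3.1}$$

*and $|w|+|\nabla w|+|\theta|+|\nabla\theta|\le\varepsilon$.*

The proof iterates a correction whose error is an arbitrarily large negative power of its frequency. For $X=(v,M)$ and $Y=(w,q,\theta)$, write $X+Y=(v+w,M+\theta e)$ and

$$\mathcal D(X;Y)=\mathcal N(v+w,\pi+q,M+\theta e)-\mathcal N(v,\pi,M).$$

Then $\mathcal D(X;Y+Y')=\mathcal D(X;Y)+\mathcal D(X+Y;Y')$. With $m=M\cdot e$ and $D_t=\partial_t+v\cdot\nabla$, expansion gives

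$$\mathcal D(X;Y)=\mathcal L(w,q)+\mathcal Kw+\mathcal B\theta+\partial_t\theta\,\nabla\theta+\mathcal Q(w,\theta),\tag{3.2}$$

where

$$
\begin{aligned}
\mathcal L(w,q)&=\partial_tw-\nu\Delta w+\nabla q,\\
\mathcal Kw&=(v\cdot\nabla)w+(w\cdot\nabla)v+(\nabla M)^T(w\cdot\nabla)M,\\
\mathcal B\theta&=(D_tm)\nabla\theta+(D_t\theta)\nabla m,\\
\mathcal Q(w,\theta)&=(w\cdot\nabla)w+(v\cdot\nabla\theta)\nabla\theta+(w\cdot\nabla m)\nabla\theta+(w\cdot\nabla\theta)\nabla(m+\theta).
\end{aligned}
$$

**Proposition 3.2.** *Let $L,N\ge0$ be integers, let $\mu\ge1$, and put $\lambda=\mu^8$. Let $X=(v,M)$ and $g$ be smooth on $\mathbb R^{d+1}$, with $g$ compactly supported and*

$$\|X\|_j\le A_j\mu^{1+j},\qquad\|g\|_j\le A_j\lambda^{-L}\mu^j\qquad(j\ge0).\tag{3.3}$$

*Then there is a smooth $Y=(w,q,\theta)$ with $\operatorname{div}w=0$, supported within distance $\mu^{-1}$ of $\operatorname{supp}g$, such that*

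$$\|Y\|_j\le A_j'\lambda^{2j-L/2-1/4},\qquad|\nabla w|+|\nabla\theta|\le A_0'\lambda^{-1/4},\qquad|g+\mathcal D(X;Y)|\le A_0'\lambda^{-N}.\tag{3.4}$$

*The constants $A_j'$ depend only on $j,L,N,d,\nu$ and the sequence $(A_k)$.*

*Proof.* *Step 1. Frequencies and function classes.* Fix positive numbers $\beta_{i,s}$, indexed by $i\ge1$ and $s=\pm1$, that are linearly independent over $\mathbb Q$. Let $\mathbf b_1,\dots,\mathbf b_d$ be the standard basis of $\mathbb R^d$, and set

$$\xi_{i,l,s}=\big(\beta_{i,s}\mathbf b_l,\ s/\beta_{i,s}\big)\in\mathbb R^d\times\mathbb R .$$

Let $\Gamma_i$ be the additive group generated by the vectors with first index at most $i$, and let $\Gamma_0=\{0\}$. The spatial parts of all generators are linearly independent over $\mathbb Z$. Hence $\xi_{i,l,s}\notin\Gamma_{i-1}$, and every nonzero $\xi=(k,\omega)\in\Gamma_i$ has $k\ne0$. Put $\phi_\xi=\lambda k\cdot x+\lambda^2\omega t$.

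For $E=-E\subset\Gamma_i$ and $\tau\in\mathbb R$, let $S^\tau(E)$ be the class of finite sums

$$\sum_{\xi\in E}c_\xi(z)\exp(\mathrm i\phi_\xi),\qquad c_{-\xi}=\overline{c_\xi},\qquad\|c_\xi\|_j\le C_j\lambda^\tau\mu^j\quad(j\ge0).$$

The finite set of frequencies and the constants $C_j$ may depend only on the quantities listed in the proposition. In particular, they are independent of $\mu$. Each function is kept together with its expansion, and we call $c_0$ its *mean*. Under multiplication, exponents and frequencies add. The operators $\nabla$ and $\partial_t$ raise the exponent by at most $1$ and $2$, respectively.

We say that $X$ is *$i$-admissible* if

$$v,\nabla v,\nabla M\in S^{1/4}(\Gamma_{i-1}),\qquad\partial_tM\in S^{1/2}(\Gamma_{i-1}).\tag{3.5}$$

By (3.3), the given $X$ is $1$-admissible.

*Step 2. Errors of mean zero.* Let $X$ be $i$-admissible, and let $R\in S^\tau(E)$ with $E\subset\Gamma_i\setminus\{0\}$. We claim that there are $w\in S^{\tau-2}(E)$ and $q\in S^{\tau-1}(E)$ with $\operatorname{div}w=0$ and

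$$R+\mathcal L(w,q)+\mathcal Kw\in S^{\tau-3/4}(E+\Gamma_{i-1}).\tag{3.6}$$

To each term $c\exp(\mathrm i\phi_\xi)$ of $R$, where $\xi=(k,\omega)$, assign

$$
w_\xi=(\Delta-\nabla\operatorname{div})\left[\frac{c\,\exp(\mathrm i\phi_\xi)}{\lambda^4|k|^2(\mathrm i\omega+\nu|k|^2)}\right],\qquad
q_\xi=\frac{\mathrm i\,k\cdot c}{\lambda|k|^2}\exp(\mathrm i\phi_\xi).
$$

Let $w$ and $q$ be the sums of these terms. They are real, $w$ is divergence free, and no support has been enlarged.

If all derivatives fall on the exponential, then $(\partial_t-\nu\Delta)w_\xi$ cancels the part of $c$ orthogonal to $k$, and $\nabla q_\xi$ cancels the part parallel to $k$. Every remaining term gains at least a factor $\mu/\lambda=\lambda^{-7/8}$. By (3.5), $\mathcal Kw\in S^{\tau-3/4}(E+\Gamma_{i-1})$. This proves (3.6).

*Step 3. Improving a general error.* Let $K_i$ be the closed $(1-2^{-i})\mu^{-1}$-neighbourhood of $\operatorname{supp}g$. Choose a cut-off $\chi_i\in S^0(\{0\})$ that is supported in $K_i$ and equals $1$ on $K_{i-1}$.

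Suppose that $X$ is $i$-admissible. Let $R\in S^{-\sigma}(\Gamma_{i-1})$, with $\sigma\ge0$, have coefficients supported in $K_{i-1}$. We construct $Y$, with coefficients supported in $K_i$ and $\operatorname{div}w=0$, such that

$$w,\theta\in S^{-5/4-\sigma/2}(\Gamma_i),\qquad q\in S^{-1/4-\sigma/2}(\Gamma_i),\qquad R+\mathcal D(X;Y)\in S^{-\sigma-3/4}(\Gamma_i).\tag{3.7}$$

Let $\bar R$ be the mean of $R$, and write $\phi_{l,s}$ for the phase belonging to $\xi_{i,l,s}$. Define

$$\theta=\sqrt2\,\lambda^{-(3+\sigma)/2}\sum_{l,s}c_{l,s}\sin\phi_{l,s},\qquad c_{l,s}=\chi_i-\frac s4\lambda^\sigma\bar R_l .$$

Then $\theta\in S^{-(3+\sigma)/2}(\Gamma_i\setminus\Gamma_{i-1})$, and

$$\partial_t\phi_{l,s}\nabla\phi_{l,s}=s\lambda^3\mathbf b_l,\qquad c_{l,1}^2-c_{l,-1}^2=-\lambda^\sigma\bar R_l .$$

Consider the part of $\partial_t\theta\,\nabla\theta$ in which both derivatives fall on the phases. Products of two different waves have mean zero. The mean of this part is therefore

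$$\lambda^{-\sigma}\sum_{l,s}s\,c_{l,s}^2\mathbf b_l=-\bar R.$$

The other terms gain a factor $\lambda^{-7/8}$. Hence

$$R+\partial_t\theta\,\nabla\theta=R'+R'',\qquad R'\in S^{-\sigma}(\Gamma_i\setminus\{0\}),\quad R''\in S^{-\sigma-7/8}(\Gamma_i).\tag{3.8}$$

Step 2, applied once to $R'$, gives $w'\in S^{-\sigma-2}$ and $q'\in S^{-\sigma-1}$ with

$$R'+\mathcal L(w',q')+\mathcal Kw'\in S^{-\sigma-3/4}(\Gamma_i).\tag{3.9}$$

The linear term $\mathcal B\theta$ is much larger than $R$. By (3.5), it lies in $S^{3/4-\sigma/2}(E)$ with $E=\Gamma_i\setminus\Gamma_{i-1}$. However, $E+\Gamma_{i-1}=E$ and $0\notin E$. We can thus apply Step 2 repeatedly without ever creating a mean. After finitely many applications, we obtain a divergence-free $w''\in S^{-5/4-\sigma/2}$ and $q''\in S^{-1/4-\sigma/2}$ with

$$\mathcal B\theta+\mathcal L(w'',q'')+\mathcal Kw''\in S^{-\sigma-3/4}(\Gamma_i).\tag{3.10}$$

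Set $w=w'+w''$ and $q=q'+q''$. Since $\nabla\theta\in S^{-(1+\sigma)/2}$, the term $(v\cdot\nabla\theta)\nabla\theta$ lies in $S^{-\sigma-3/4}$. All other terms of $\mathcal Q(w,\theta)$ lie in $S^{-\sigma-3/2}$. Together with (3.2) and (3.8)–(3.10), this proves (3.7).

Every term of $\mathcal D(X;Y)$ contains a factor from $Y$, so the new error has coefficients supported in $K_i$. Moreover, $X+Y$ is $(i+1)$-admissible, because $\partial_t\theta\in S^{(1-\sigma)/2}$ and (3.7) holds.

*Step 4. Conclusion.* Start with $R=g$, $\sigma=L$ and $i=1$. Repeat Step 3, each time replacing $X$ by $X+Y$, until $\sigma\ge N$. The number of repetitions depends only on $L$ and $N$. By (3.7), the sum of the corrections satisfies (3.4). ∎

*Proof of Theorem 3.1.* *Step 1. Parameters.* Put

$$\Lambda_n=2^{32^n},\qquad\mu_n=\Lambda_n^2,\qquad\lambda_n=\mu_n^8 .$$

Thus $\Lambda_{n+1}=\lambda_n^2$ and $\lambda_{n+1}=\lambda_n^{32}$.

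For each integer $j\ge1$, flatness gives $|f|\le\Lambda_n^{-j}$ on the ball of radius $\Lambda_n^{-1/j}$ about $z_*$, once $n$ is large. Choose a nondecreasing sequence $j(n)\to\infty$, with increments at most $1$, so slowly that this holds with $j=j(n)$ for all large $n$. For large $n$, the radii $r_n=\Lambda_n^{-1/j(n)}$ then satisfy

$$r_{n+1}\le r_n/2,\qquad r_n^{-k}=O(\Lambda_n),\qquad\sup_{U^-\cap B_{r_n}}|f|=O(\Lambda_n^{-k})\quad\text{for every }k.\tag{3.11}$$

Let $\zeta_n(z)=\zeta((z-z_*)/r_n)$, where $0\le\zeta\le1$ is smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. Choose $\eta>0$ such that the closed $\eta$-neighbourhood $V$ of $K$ lies in $U$. Put $V_n=(V\cap\{t<T\})\setminus B_{r_n/4}$. Since $X=(v,M)$ is tempered, (3.11) implies

$$\|X\|_{C^j(V_n)}+\|(1-\zeta_n)f\|_j\le C_j\Lambda_n\qquad\text{for every }j.\tag{3.12}$$

For each *level* $L\in\mathbb N_0$, set

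$$N=32(L+1)+1,\qquad J=16(N+5).$$

Choose a kernel $\varphi_L\in C_c^\infty(\{|z|<1,\ t>0\})$ with integral $1$ and vanishing moments of orders $1,\dots,J-1$. Let $c_0=1+\sup|f|$. Denote by $A_j'(L)$ the constants of Proposition 3.2 for these $L$ and $N$, with

$$A_j=c_0\max_{|\gamma|\le j}\|\partial^\gamma\varphi_L\|_{L^1}.$$

*Step 2. The inductive assumptions.* We construct corrections $Y_n$ for $n\ge n_0$, with levels $0=L_{n_0}\le L_{n_0+1}\le\cdots$. The starting index $n_0$ will be so large that $3\sum_{k\ge n_0}\mu_k^{-1}\le\eta$. Write

$$Y_{<n}=\sum_{n_0\le k<n}Y_k,\qquad X_n=X+Y_{<n},\qquad g_n=(1-\zeta_n)f+\mathcal D(X;Y_{<n}).$$

The error of the $n$-th approximate solution is then $g_n+\zeta_nf$. We require the following.

- (a) $|g_n|\le c_0\lambda_n^{-L_n}$ in $U^-$.
- (b) $g_n$ and $Y_{<n}$ vanish in $B_{r_n/2}$ and outside the closed neighbourhood of $K$ of radius $2\sum_{n_0\le k<n}\mu_k^{-1}$.
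- (c) For $k<n$, the correction $Y_k$ has a divergence-free first component and obeys the first two bounds in (3.4), with $\lambda=\lambda_k$, $L=L_k$ and constants $A_j'(L_k)$.

These statements hold for $n=n_0$.

*Step 3. The inductive step.* Assume (a)–(c), and abbreviate $L=L_n$, $\Lambda=\Lambda_n$, $\mu=\mu_n$, $\lambda=\lambda_n$. In this step, constants may depend on $L$, on the order of differentiation and on the data of the theorem. They do not depend on $n$, on $n_0$, or on the choice of the earlier levels, which are all at most $L$.

By (c), we have $\|Y_{<n}\|_j\le C\Lambda^j$. Each term of $\mathcal D$ has at most three factors and at most two derivatives in total. Hence (3.12) and (b) give

$$\|X_n\|_{C^j(V_n)}\le C\Lambda^{j+1},\qquad\|g_n\|_j\le C\Lambda^{j+5}.\tag{3.13}$$

Extend $X_n|_{V_n}$ and $g_n$ by zero to $\mathbb R^{d+1}$. Let $\tilde X$ and $\tilde g$ be their convolutions with $\mu^{d+1}\varphi_L(\mu\,\cdot)$. If $n$ is large in terms of $L$, then $|X_n|\le\mu$ on $V_n$. Together with (a), this shows that $\tilde X$ and $\tilde g$ satisfy (3.3) with the constants $A_j$ fixed above.

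Let $Y_n$ be the correction provided by Proposition 3.2. It is supported within distance $2/\mu$ of $\operatorname{supp}g_n$. For large $n$ we have $3/\mu\le r_n/4$. Therefore (b) and (c) hold for $n+1$.

The kernel samples only earlier times. At points of $\operatorname{supp}Y_n$ with $t<T$, it samples only points of $V_n$, and the connecting segments also lie in $V_n$. Taylor's formula, the moment conditions and (3.13) yield

$$|g_n-\tilde g|\le C\mu^{-J}\Lambda^{J+5}=C\Lambda^{5-J}\quad\text{in }U^-,$$

$$\|X_n-\tilde X\|_{C^1(U^-\cap\operatorname{supp}Y_n)}\le C\Lambda^{2-J}.$$

By (3.2), the part of $\mathcal D(X;Y)$ that depends on $X$ is a polynomial of degree at most three in $X$, $Y$ and their first derivatives. These quantities are bounded by $C\lambda^2$. Consequently,

$$|\mathcal D(X_n;Y_n)-\mathcal D(\tilde X;Y_n)|\le C\lambda^4\Lambda^{2-J}\quad\text{in }U^- .$$

We now decompose

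$$
\begin{aligned}
g_{n+1}={}&(g_n-\tilde g)+\big[\tilde g+\mathcal D(\tilde X;Y_n)\big]\\
&+\big[\mathcal D(X_n;Y_n)-\mathcal D(\tilde X;Y_n)\big]+(\zeta_n-\zeta_{n+1})f .
\end{aligned}
$$

By the choice of $J$, by (3.4) and by (3.11), each of the four terms is at most $C\lambda^{-N}$. Since $\lambda^{-N}=\lambda^{-1}\lambda_{n+1}^{-L-1}$, we conclude for large $n$ that

$$|g_{n+1}|\le\lambda_{n+1}^{-L-1}.\tag{3.14}$$

Thus (a) holds for $n+1$ with either choice $L_{n+1}\in\{L,L+1\}$.

*Step 4. Choice of the levels and convergence.* Choose $n(L)$ such that, for all $n\ge n(L)$, the largeness conditions of Step 3 hold and

$$A_j'(L)\le\lambda_n^{1/8}\qquad\text{for }j\le L .$$

Take $n_0\ge n(0)$ as in Step 2, and so large that $\sum_{n\ge n_0}\lambda_n^{-1/8}\le\varepsilon/3$. Put $L_{n+1}=L_n+1$ if $n+1\ge n(L_n+1)$, and $L_{n+1}=L_n$ otherwise. Then $n\ge n(L_n)$ for all $n\ge n_0$, so the induction never stops, and $L_n\to\infty$.

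Fix $j$. As soon as $L_n\ge4j$, (3.4) gives $\|Y_n\|_j\le\lambda_n^{-1/8}$. Hence $(w,q,\theta)=\sum_nY_n$ converges in $C^\infty$ and is supported in $V$. Each $Y_n$ vanishes near $z_*$, so all derivatives of the sum vanish at $z_*$. The bound by $\varepsilon$ follows from (3.4) and the choice of $n_0$. Finally, $g_n+\zeta_nf\to0$ in $U^-$, which proves (3.1). ∎

In the absence of a singular point, the theorem has the following consequence for control.

**Corollary 3.3.** *Let $U$ be open with $\overline U\subset Q_T$. Let $(v,p,0,M)$ be a strong solution of (1.1) with field $H$ and an additional body force $f\in C_c^\infty(U)$. Assume that $v,p,M,H$ are smooth in $U$.*

*Then there is a field $H'$ with $H'-H\in C_c^\infty(U)$ such that (1.1), with field $H'$ and no body force, has a strong solution equal to $(v,p,0,M)$ outside $U$. In particular, the same final state is reached. If $M$ and $H$ are parallel to $e$, then so is $H'$.*

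*Proof.* After shrinking $U$, we may assume that all derivatives are bounded. We have $U^-=U$, and $\rho$ is bounded below on $U$. Apply Lemma 2.2 and Theorem 3.1, and set $H'=\mathcal H(v+w,M+\theta e)$. ∎

## 4. Blow-up in three dimensions

**Theorem 4.1.** *Let $d=3$, $0<T<T'$ and $x_*\in\Omega$, and let $U\subset Q_{T'}$ be an open neighbourhood of $z_*=(x_*,T)$. Let $(\bar v,\bar p,0,\bar M)$ be a strong solution of (1.1) on $[0,T']$ with field $\bar H\in L^2(0,T';W^{1,2})$. Assume that this solution and $\bar H$ are smooth in $U$.*

*Then there are a field $H$ with $H-\bar H\in C_c^\infty(U)$ and a solution $(v,p,0,M)$ of (1.1) on $[0,T)$, with the same initial data, that have the following properties.*

- *(a) The solution is strong on $[0,t]$ for every $t<T$. It equals $(\bar v,\bar p,0,\bar M)$ outside a compact subset of $U$, and $M-\bar M$ extends to a function in $C_c^\infty(U)$.*
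- *(b) We have $v\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$. With $\delta$ from Theorem 2.3 and some $c>0$,*
$$\|v(t)\|_{L^\infty(\Omega)}\ge c\,(T-t)^{-(1+\delta)/2}\qquad\text{for }t\text{ close to }T .$$
- *(c) For these initial data and this field, (1.1) has no strong solution on $[0,T]$.*
- *(d) Suppose the given solution is the rest state, with $\bar M=e$ and $\bar H=0$, and let $\varepsilon>0$. Then one can take $H=he$ and $M=(1+\theta)e$, where $h,\theta\in C_c^\infty(U)$ and $|\theta|+|\nabla\theta|\le\varepsilon$.*

*Proof.* *Step 1. A singular flow with a flat body force.* We may assume that $U$ is a ball about $z_*$, and that the given solution and $\bar H$ are smooth near $\overline U$. Let $\bar\pi$ be the pressure from Lemma 2.2, so that $\mathcal N(\bar v,\bar\pi,\bar M)=0$.

In $U$ we have $\bar v=\operatorname{curl}A$, with the smooth potential

$$A(x,t)=\int_0^1s\,\bar v\big(x_*+s(x-x_*),t\big)\times(x-x_*)\,ds .$$

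Choose $\chi\in C_c^\infty(U)$ equal to $1$ on a smaller ball $U'$ about $z_*$, and set

$$v_1=\bar v-\operatorname{curl}(\chi A),\qquad\pi_1=(1-\chi)\bar\pi,\qquad M_1=(1-\chi)\bar M+\chi\bar M(z_*).$$

In $U'$, the functions $v_1$ and $\pi_1$ vanish and $M_1$ is constant. Hence $f_1=\mathcal N(v_1,\pi_1,M_1)$ belongs to $C_c^\infty(U)$ and vanishes in $U'$.

For $b>0$, rescale the solution of Theorem 2.3 by

$$(u_b,P_b,f_b)(x,t)=\Big(\frac\nu bu,\ \frac{\nu^2}{b^2}P,\ \frac{\nu^2}{b^3}f_0\Big)\Big(\frac{x-x_*}b,\ 1+\frac{\nu(t-T)}{b^2}\Big).$$

This solves the Navier–Stokes equations with viscosity $\nu$ and force $f_b$ for $t<T$. For small $b$, all three functions vanish outside a compact subset of $U'$. There are then no cross terms, and

$$\mathcal N(v_1+u_b,\pi_1+P_b,M_1)=f_1+f_b\qquad\text{in }U^- .$$

By Theorem 2.3, the velocity $v_1+u_b$ is tempered and the right-hand side is flat.

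*Step 2. Removal of the force.* Theorem 3.1, applied with any unit vector $e$, provides $(w,q,\theta)$. For $t<T$, put

$$v=v_1+u_b+w,\qquad\pi=\pi_1+P_b+q,\qquad M=M_1+\theta e,\qquad H=\mathcal H(v,M).$$

Then $\operatorname{div}v=0$ and $\mathcal N(v,\pi,M)=0$. Recovering $p$ from Lemma 2.2, we obtain a solution of (1.1) with $F=0$. It differs from the given solution only on a compact subset of $U$, so the initial and boundary conditions are unchanged. This gives (a).

It remains to check that the field is smooth at time $T$. Since $\nabla M_1=0$ on the support of $u_b$,

$$H=\mathcal H(v_1+w,M_1+\theta e)+(u_b\cdot\nabla\theta)\,e .$$

The first term is smooth in $U$. The second is the product of a tempered and a flat function, hence flat. Thus $H-\bar H$ has bounded derivatives of all orders on $U^-$ and vanishes outside a compact subset of $U$. It therefore extends to an element of $C_c^\infty(U)$.

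*Step 3. The remaining assertions.* The function $v-\bar v-u_b$ is smooth and compactly supported in $U$, and $\bar v$ is bounded on $U$. Hence (b) follows from Theorem 2.3.

By Lemma 2.1, a strong solution on $[0,T]$ would agree with ours on $[0,T)$. Its velocity would lie in $L^2(0,T;W^{2,2})\subset L^2(0,T;L^\infty)$. This contradicts (b) and proves (c).

In case (d), we have $M_1=e$ and $M=(1+\theta)e$. The vector $\mathcal H(v,M)$ is then parallel to $e$, and we may extend its scalar coefficient. The bound on $\theta$ comes from Theorem 3.1. ∎

**Remark 4.2.** Excluding $F_0=0$ does not restore the a priori estimate of [8, Theorem 3.2]. Take $H$ from part (d), and initial data $(0,F_0^k,e)$ with $0\ne F_0^k\to0$ in $W^{1,2}_0(\Omega)$. Suppose the corresponding strong solutions existed on $[0,T]$ and were bounded in the spaces (2.1). By weak compactness and the Aubin–Lions lemma, a subsequence would converge to a strong solution starting from rest. This contradicts (c).

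**Remark 4.3.** Blow-up also occurs with an exactly saturated magnetization. Let $v$ and $\theta$ be as in part (d), so that

$$D_tv-\nu\Delta v+\nabla\pi+(D_t\theta)\nabla\theta=0.$$

For $M=(\cos\theta,\sin\theta,0)$ we have $(\nabla M)^TD_tM=(D_t\theta)\nabla\theta$ and $W'(M)=0$. The field $H=D_tM-\Delta M$ is smooth by the argument of Step 2. It yields a singular solution of (1.1) with $|M|\equiv1$, simultaneously for all $\alpha>0$.

The same holds if (1.1d) is replaced by the Landau–Lifshitz–Gilbert equation considered in [2],

$$D_tM=-M\times(\Delta M+H)-M\times\big(M\times(\Delta M+H)\big).$$

Take $M=(\cos(\sqrt2\,\theta),\sin(\sqrt2\,\theta),0)$ and $H=\frac12(D_tM+M\times D_tM)-\Delta M$. This equation then holds, and $(\nabla M)^T(\Delta M+H)=(D_t\theta)\nabla\theta$. The momentum equation follows from (2.2).

## 5. Exact tracking for arbitrary deformation tensors

The construction of Section 3 changes the velocity slightly, and this would change a nonzero $F$ throughout $\Omega$. Along a regular flow, the velocity can be kept fixed. The price is that the field has several components and a larger support.

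**Theorem 5.1.** *Let $d\in\{2,3\}$. Let $(v,p,F,e)$ be a strong solution of (1.1) with $H=0$ and an additional body force $f\in C_c^\infty(Q_T)$. Assume that $v$ is smooth in $Q_T$, and that $\nabla v$ is bounded on $\Omega\times I$ for every compact interval $I\subset(0,T)$.*

*Then there are $H$, $M$ and $p'$, with $H,\,M-e\in C_c^\infty(Q_T)$, such that $(v,p',F,M)$ solves (1.1) without a body force.*

We use the Nash–Moser theorem in the following form [10, Part III, Theorem 1.1.3]. A smooth tame map between tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses. The integration by parts in Step 2 is the one Nash used for isometric embeddings.

*Proof.* *Step 1. Lagrangian coordinates.* By Lemma 2.2, it suffices to find $M$ with $M-e\in C_c^\infty(Q_T)$ such that $(\nabla M)^TD_tM+f$ is the gradient of a function in $C_c^\infty(Q_T)$. We then set $H=\mathcal H(v,M)$.

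Choose a compact interval $I\subset(0,T)$ whose interior contains the time support of $f$. Let $\Psi(a,t)$, $t\in I$, be the flow of $v$. It consists of smooth diffeomorphisms of $\Omega$. In terms of $m=M\circ\Psi-e$, we have to solve

$$(\nabla_am)^T\partial_tm+\omega=\nabla_a\Pi,\qquad\omega=(\nabla_a\Psi)^T(f\circ\Psi).\tag{5.1}$$

The field $\omega$ is supported in $K\times I$, where $K\subset\Omega$ is the closure of a smooth domain.

*Step 2. Small forces.* Let $\mathcal E$ be the space of smooth functions on $\mathbb R^d\times I$ that vanish for $a\notin K$. It is tame, since Seeley's extension operators exhibit it as a tame direct summand of the smooth functions on a torus. For $(y,\psi)\in\mathcal E^d\times\mathcal E$ near zero, define

$$\Phi(y,\psi)=G^T\partial_ty-\nabla\psi\in\mathcal E^d,\qquad G=\mathrm{Id}+\nabla y .$$

Its derivative is

$$D\Phi(y,\psi)(\dot y,\dot\psi)=G^T\partial_t\dot y-(\partial_tG)^T\dot y+\nabla(\dot y\cdot\partial_ty-\dot\psi).$$

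We choose $\dot\psi=\dot y\cdot\partial_ty$. What remains is a linear ordinary differential equation in $t$ for $\dot y$, with $a$ as a parameter. We solve it with zero initial value. This preserves supports in $a$ and gives a smooth tame family of right inverses [10, Part II]. Since $\Phi(0,0)=0$, for large $\Lambda$ there is $(y,\psi)$ with

$$\Phi(y,\psi)=-\Lambda^{-2}\omega .$$

*Step 3. Switching on and off.* Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ near $K$. Let $\chi\in C_c^\infty(\operatorname{int}I)$ equal $1$ on the time support of $\omega$. Regard $\mathbb R^d$ as a subspace of $\mathbb R^3$, and put

$$n=\zeta(a)\,a+y,\qquad m=\Lambda\chi(t)\,n .$$

Everywhere we have $(\nabla n)^T\partial_tn=G^T\partial_ty$, and $\chi^2\omega=\omega$. Therefore

$$(\nabla m)^T\partial_tm=-\omega+\Lambda^2\nabla\big(\tfrac12\chi\chi'|n|^2+\chi^2\psi\big).$$

This is (5.1), with $m$ and $\Pi$ compactly supported. ∎

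## 6. Appendix

### 6.1. Uniqueness of strong solutions

*Proof of Lemma 2.1.* Let $(\hat v,\hat F,\hat M)$ be the difference of two strong solutions. Set

$$\mathcal Y=\|\hat v\|_{L^2}^2+\|\hat F\|_{L^2}^2+\|\hat M\|_{W^{1,2}}^2,\qquad\mathcal Z=\|\nabla\hat v\|_{L^2}^2+\|\nabla\hat F\|_{L^2}^2+\|\Delta\hat M\|_{L^2}^2,$$

$$\mathcal G=1+\|\nabla H\|_{L^2}+\sum_{i=1}^2\big(\|v_i\|_{L^\infty}+\|F_i\|_{L^\infty}+\|\nabla M_i\|_{L^\infty}\big).$$

By (2.1) and Sobolev embedding, $\mathcal G\in L^2(0,T)$ and both $M_i$ are bounded.

Test the differences of (1.1a), (1.1c) and (1.1d) with $\hat v$, $\hat F$ and $\hat M-\Delta\hat M$, respectively. In the first two equations, integrate by parts so that no derivative falls on $v_i$, $F_i$ or $\nabla M_i$. Each quadratic term is then bounded by $C\mathcal G\,\mathcal Y^{1/2}\mathcal Z^{1/2}$. The same bound holds for the field term, because

$$\Big|\int_\Omega(\nabla H)^T\hat M\cdot\hat v\Big|\le\|\nabla H\|_{L^2}\|\hat M\|_{L^6}\|\hat v\|_{L^3}.$$

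In the third equation, the differences of the transport terms and of $W'(M_i)$ have $L^2$-norm at most $C\mathcal G\,\mathcal Y^{1/2}$. Altogether,

$$\mathcal Y'+c\mathcal Z\le C\mathcal G\,\mathcal Y^{1/2}(\mathcal Y+\mathcal Z)^{1/2}.$$

Young's inequality gives $\mathcal Y'\le C\mathcal G^2\mathcal Y$. Since $\mathcal Y(0)=0$, Gronwall's lemma yields $\mathcal Y=0$. ∎
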